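\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{conj}[lemma]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title{The Degrees in Which a Curve Violates the Hasse Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

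\begin{document}

\begin{abstract}
Given a curve over a number field, we ask for the degrees of the extensions over which it violates the Hasse principle. For every Shimura curve $X^D_0(N)_{/\Q}$ or $X^D_1(N)_{/\Q}$ of positive genus, we show that these are exactly the degrees permitted by local conditions. Apart from finitely many degrees, the same holds for any curve of positive genus with empty Brauer--Manin set, in particular for any such curve lacking points over some completion. The first result uses totally ramified primes. The second rests on the construction of fields of given degree carrying a torsor under an abelian variety which is nontrivial at only one place.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $D>1$ be the discriminant of an indefinite rational quaternion algebra, and let $N\geq 1$ be prime to $D$. The Shimura curves $X^D_1(N)\to X^D_0(N)\to X^D$ are defined over $\Q$ and have no real points. Over a totally imaginary field they may have points everywhere locally but not globally. Examples were found by Jordan \cite{Jordan}, Skorobogatov and Yafaev \cite{SY}, and Arai \cite{Arai}.

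Clark \cite{Clark} proved that this happens for $X^D$ over some quadratic field if $D>546$. For $N$ squarefree and $DN$ sufficiently large, he proved that it happens for $X^D_0(N)$ over a field of degree dividing $4$, and for $X^D_1(N)$ over some number field. His criterion applies in degrees less than half the gonality. It therefore misses the curves of small genus, and reaches only finitely many degrees on any one curve. Our aim is to remove both restrictions.

Curves will be smooth, projective and geometrically integral. For a geometrically integral projective variety $X$ over a number field $K$, put
\begin{align*}
\LL(X)&=\{n\geq 2 : X(\A_L)\neq\emptyset \text{ for some $L/K$ of degree $n$}\},\\
\VV(X)&=\{n\geq 2 : X(\A_L)\neq\emptyset \text{ and } X(L)=\emptyset \text{ for some $L/K$ of degree $n$}\}.
\end{align*}
The set $\LL(X)$ is a local invariant: it contains $n$ if and only if, for every place $u$, $X$ has a point over some \'etale $K_u$-algebra of degree $n$. Let $\delta_u(X)$ be the gcd of the degrees of the closed points of $X_{/K_u}$, and let $\delta(X)$ be the lcm of the $\delta_u(X)$. Then $\LL(X)$ consists of multiples of $\delta(X)$ and contains all sufficiently large ones. An \emph{$S_n$-extension} is an extension of degree $n$ whose Galois closure has group $S_n$.

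\begin{thm}\label{MT1}
Let $X$ be $X^D_0(N)_{/\Q}$ or $X^D_1(N)_{/\Q}$, where $N$ need not be squarefree and $(D,N)\neq(6,1),(10,1),(22,1)$. For each $n\geq2$ there is a set $\mathcal Q$ of primes, of positive density, such that $X(L)=\emptyset$ for every field $L$ of degree $n$ in which some prime of $\mathcal Q$ is totally ramified. Consequently
\[\VV(X)=\LL(X),\]
and for each $n$ in this set $X$ violates the Hasse principle over infinitely many $S_n$-extensions.
\end{thm}
\noindent
The three excluded curves are conics, so they satisfy the Hasse principle over every number field. In squarefree level the answer can be made explicit.

\begin{thm}\label{MT2}
Let $(D,N)$ be as in Theorem \ref{MT1}, with $N$ squarefree.\\
a) $\VV(X^D)$ is the set of all positive even integers.\\
b) $\VV(X^D_0(N))$ consists of all even $n\geq4$, together with $2$ exactly when the curve has a point of degree at most $2$ over $\Q_p$ for each $p\mid N$. The curve violates the Hasse principle over a positive proportion of quartic fields, ordered by discriminant.\\
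c) If $N\geq3$, then $\VV(X^D_1(N))$ contains every positive multiple of $2\varphi(N)$.
\end{thm}
\noindent
By a different method, we determine $\VV$ up to a finite set for curves in general.

\begin{thm}\label{MT3}
Let $C_{/K}$ be a curve of positive genus over a number field. Suppose that the Brauer--Manin set $C(\A_K)^{\Br}$ is empty, as it is when $C$ has no point over some completion. Then for every sufficiently large multiple $n$ of $\delta(C)$, the curve violates the Hasse principle over infinitely many extensions of degree $n$. In particular $\LL(C)\setminus\VV(C)$ is finite.
\end{thm}
\noindent
The main case of Theorem \ref{MT3} holds in any dimension.

\begin{thm}\label{MT4}
Let $X$ be a geometrically integral closed subvariety of an abelian variety over $K$, with $X(K_v)=\emptyset$ for some finite place $v$. For every sufficiently large multiple $n$ of $\delta(X)$, there are infinitely many $S_n$-extensions $L/K$ with $X(\A_L)\neq\emptyset$ and $X(\A_L)^{\Br}=\emptyset$.
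\end{thm}
\noindent
Remark: Conjecture 4 of \cite{Clark} asks for one violating extension, of unspecified degree, for each pointless curve of positive genus. This follows from Theorem \ref{MT3}, since a pointless curve with an adelic point is a violation already. The hypothesis of Theorem \ref{MT3} is conjectured to be equivalent to $C(K)=\emptyset$; see \cite{Stoll}.
\medskip

The closest recent work concerns fields over which a curve gains no points. Barcau and Turcas \cite{BT} prove that a curve of genus at least $2$ gains none over $100\%$ of quadratic extensions. This decides whether $2\in\VV(C)$ for such curves, and we use their result in one case of Theorem \ref{MT3}, in genus $2$. Viray and Vogt \cite{VV} restrict total ramification in the residue fields of a curve whose Jacobian has rank $0$. Under a hypothesis on endomorphisms, Mazur and Rubin \cite{MR} find cyclic extensions of degree $\ell^k$ with no new points, for a positive density of primes $\ell$. Their extensions are split at a prescribed set of places, whereas we must enlarge the completions at which points are missing.

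Our results suggest the following statement. In genus at least $2$ it would follow from the density conjecture of Khawaja and Siksek \cite{KS}, taken with local conditions.

\begin{conj}\label{Sharp}
If $C_{/K}$ has positive genus and $C(K)=\emptyset$, then $\VV(C)=\LL(C)$.
\end{conj}
\noindent
We do not prove Conjecture \ref{Sharp} in general. We prove it for the curves of Theorem \ref{MT1}, and for all curves of odd genus with no point over some real completion (Corollary \ref{All}). For other curves Theorem \ref{MT3} leaves finitely many degrees undecided, and we give no explicit bound for them.

\section{A criterion for curves without real points}
\noindent
We shall often use the following consequence of weak approximation and Krasner's lemma. Given \'etale algebras of degree $n$ over finitely many distinct completions $K_u$, there is an extension $L/K$ of degree $n$ with these algebras as the $L\otimes_KK_u$. By also prescribing unramified algebras of every cycle type at further primes, we can make $L$ an $S_n$-extension. Since $X(K_u)\neq\emptyset$ for almost all $u$, this justifies the local description of $\LL(X)$ above.

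We write $\Pic^n$ for the degree $n$ component of the Picard scheme of a curve, and $J=\Pic^0$.

\begin{thm}\label{Criterion}
Let $C_{/K}$ be a curve of genus $g\geq1$ with $C(K_v)=\emptyset$ for some real place $v$, and let $n\geq2$. Assume one of the following:\\
a) $g$ is odd.\\
b) $J$ has a nonzero quotient $A$ with $A(K)$ finite.\\
c) $n<g$.\\
Then there is a set $\mathcal Q$ of primes of $K$, of positive density, such that $C(L)=\emptyset$ for every $L/K$ of degree $n$ which is totally ramified at some prime of $\mathcal Q$.
\end{thm}
\noindent
The proof reduces the trace of a point at a totally ramified prime. This device underlies \cite{VV}, where its earlier use by Siksek and by Freitas, Kraus and Siksek is discussed. Here the real place provides a Frobenius class which excludes all possible traces at once.
\medskip

\noindent
Proof: We may assume $\Pic^n(K)\neq\emptyset$, since otherwise $C$ has no point over any extension of degree $n$. Suppose $[L:K]=n$ and $P\in C(L)$. Let $t\in\Pic^n(K)$ be the class of the sum of the images of $P$ under the $n$ embeddings of $L$ over $K$. If $q$ is a prime of good reduction which is totally ramified in $L$, these images all have the same reduction $\overline P$, and
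\begin{equation}\label{trace}
\overline t=n[\overline P],\qquad \overline P\in C(\F_q).
\end{equation}
We shall find a finite \'etale $K$-scheme $Z$, depending only on $C$ and $n$, with two properties. First, $Z(K_v)=\emptyset$. Second, for $q$ outside a fixed finite set, (\ref{trace}) forces a Frobenius element at $q$ to fix a point of $Z(\overline K)$. We then take $\mathcal Q$ to consist of the remaining primes whose Frobenius class in the splitting field of $Z$ is that of complex conjugation at $v$. It has positive density by Chebotarev's theorem.

In case a), we claim that $\Pic^1(K_v)=\emptyset$. Otherwise, adding classes of closed points of degree $2$, we find that $\Pic^g(K_v)$ is nonempty, hence Zariski dense in $\Pic^g$. Since $\Sym^gC\to\Pic^g$ is birational, $C_{/K_v}$ then has an effective divisor of odd degree, and so a real point. This proves the claim. Let $t_1,\dots,t_r$ represent the finitely many orbits of $nJ(K)$ on $\Pic^n(K)$, and put
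\[Z=\{x\in\Pic^1 : nx\in\{t_1,\dots,t_r\}\}.\]
Then $Z(K_v)=\emptyset$, and $Z$ extends to a finite \'etale scheme at each good prime not dividing $n$. If $t=t_i+na$ with $a\in J(K)$, then (\ref{trace}) shows that $[\overline P]-\overline a$ is an $\F_q$-point of its reduction.

In cases b) and c), all the classes $t$ lie in a closed $K$-subscheme $W\subset\Pic^n$ which is geometrically a finite union of translates of proper abelian subvarieties of $J$. In case b), take a translate of the preimage of $A(K)$. In case c), the image of $\Sym^nC$ has dimension less than $g$, and the Zariski closure of its rational points has the required form by Faltings \cite{Faltings}. Let $Z$ be the reduced preimage of $W$ under $C\to\Pic^n$, $P\mapsto n[P]$. The classes $n[P-P']$ generate $J(\overline K)$, so $Z\neq C$. Thus $Z$ is finite, and $Z(K_v)\subset C(K_v)=\emptyset$. On spreading out $C$, $W$ and $Z$, we see that for $q$ outside a fixed finite set, (\ref{trace}) puts $\overline P$ in the \'etale reduction of $Z$. \qed

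\begin{cor}\label{All}
Let $C_{/K}$ and $n$ satisfy the hypotheses of Theorem \ref{Criterion}, and let $X\to C$ be a morphism of curves over $K$. If $n\in\LL(X)$, then $X$ violates the Hasse principle over infinitely many $S_n$-extensions. In cases a) and b) we therefore have $\VV(X)=\LL(X)$.
\end{cor}
\noindent
Proof: At each place $u$ with $X(K_u)=\emptyset$, prescribe an algebra of degree $n$ over which $X$ has a point. Prescribe total ramification at one further prime $q\in\mathcal Q$. Any $S_n$-extension with these completions will do, and varying $q$ gives infinitely many. \qed

\section{Torsors with prescribed localizations}
\noindent
In this section $X_{/K}$ is a fixed geometrically integral projective variety, and $\delta=\delta(X)$. We call a finite extension $F/K$ \emph{admissible} if $X(\A_F)\neq\emptyset$. Its degree is then a multiple of $\delta$.

\subsection{Divisors over a local field}
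Let $Y$ be a curve of genus $g$ over a local field $k$ of characteristic $0$, possibly Archimedean. Call a set $\Omega$ of closed points of $Y$ \emph{open} if, for every $j$, the reduced effective divisors of degree $j$ supported on $\Omega$ form an open subset of $(\Sym^jY)(k)$.

\begin{lemma}\label{Move}
Let $\Omega$ be open and nonempty. There is an $n_0$ such that every divisor of degree at least $n_0$ supported on $\Omega$, effective or not, is linearly equivalent to a reduced effective divisor supported on $\Omega$. The latter can be chosen to avoid any given finite set.
\end{lemma}
\noindent
Proof: Let $\Gamma$ be the group of classes of divisors supported on $\Omega$. Let $\Gamma^+$ be the set of classes of reduced effective divisors of degree greater than $2g$ supported on $\Omega$. It is nonempty, and it is open because $\Sym^jY\to\Pic^j$ is smooth for $j>2g$. These classes are base point free, so a small movement within the linear system makes a representative avoid any given finite set. Hence $\Gamma^+$ is stable under adding a point of $\Omega$, and so under adding any effective divisor supported on $\Omega$.

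The degree zero part $\Gamma^0$ of $\Gamma$ is an open subgroup of the compact group $J(k)$, so it is compact. Fix $c\in\Gamma^+$, and for $j\geq1$ put
\[O_j=\{x\in\Gamma^0 : x+jc\in\Gamma^+\}.\]
These are increasing open neighborhoods of $0$, with $O_i+O_j\subset O_{i+j}$. Their union $O$ is a group. Indeed, if $x\in O$, compactness gives $i\geq1$ with $-ix\in O_1$, and then $-x=-ix+(i-1)x\in O$.

Any $x\in\Gamma^0$ is $[P]-[Q]$ with $P,Q$ effective and supported on $\Omega$. Adding a multiple of $Q$ to both, we may assume that their common degree is $e\deg c$ for some $e$. Then $[P]-ec$ and $[Q]-ec$ lie in $O_{e+1}$, so $x\in O$. By compactness $\Gamma^0=O_j$ for some $j$.

Finally, let $x\in\Gamma$ have large degree. Then $\deg x-j\deg c$ is a large multiple of the gcd of the degrees in $\Omega$, so it is the degree of an effective divisor $P$ supported on $\Omega$. We have $x-[P]\in\Gamma^0+jc\subset\Gamma^+$, whence $x\in\Gamma^+$. \qed

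\subsection{Subtracting torsors defined over different fields}
Let $B_{/K}$ be an abelian variety. A \emph{mark} over a place $u$ of $K$ is a $K_u$-isomorphism class $[E,b]$ of pairs consisting of a finite extension $E/K_u$ and a nonzero class $b\in H^1(E,B)$. We work in the free abelian group on all marks, with the convention $[E,0]=0$. For a finite extension $F/K$ and $\alpha\in H^1(F,B)$, put
\[\dv(F,\alpha)=\sum_w\,[F_w,\alpha_w],\]
where $w$ runs over all places of $F$. The sum is finite, by the following standard fact.
\begin{itemize}
\item[(U)] At a finite place of good reduction not dividing $m$, a class in $H^1(F_w,B[m])$ vanishes in $H^1(F_w,B)$ if and only if it is unramified.
\end{itemize}

\begin{prop}\label{Realize}
Let $F_0,\dots,F_s$ $(s\geq0)$ be admissible, and let $\alpha_i\in H^1(F_i,B)[m]$. Suppose that the marks of $(F_i,\alpha_i)$ for $i\geq1$ lie over finite places not dividing $m$, and that
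\[\Delta=\dv(F_0,\alpha_0)-\sum_{i=1}^s\dv(F_i,\alpha_i)\]
has nonnegative coefficients. Then for every sufficiently large multiple $n$ of $\delta$, there are infinitely many admissible $S_n$-extensions $L/K$ having a class $\alpha\in H^1(L,B)$ with $\dv(L,\alpha)=\Delta$.
\end{prop}
\noindent
We shall place the $F_i$ on one curve, subtract them as divisors, and move the difference to a closed point. The ambient variety comes from the Godeaux--Serre construction. The final use of Hilbert irreducibility is familiar from the study of zero-cycles by Salberger, Colliot-Th\'el\`ene and Liang.
\medskip

\noindent
Proof: \emph{Step 1: finite coefficients.} Choose admissible fields $F_{s+1},F_{s+2}$ whose degrees have gcd $\delta$, and put $\alpha_{s+1}=\alpha_{s+2}=0$. By hypothesis, the places $w'$ of the $F_i$ $(i\geq1)$ with $\alpha_{i,w'}\neq0$ can be matched with distinct places $w$ of $F_0$ having the same mark. For each matched pair fix an identification $F_{0,w}=F_{i,w'}=E$ under which the two classes agree. Let $T$ be a nonempty finite set of finite places of $K$ containing the places below all matched pairs.

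Lift $\alpha_i$ to $a_i\in H^1(F_i,B[m])$. At a matched pair, the two lifts differ by the Kummer class of a point of $B(E)$. The residue characteristic is prime to $m$, so $m^jB(E)=m^{j+1}B(E)$ for large $j$. The difference therefore dies in $H^1(E,B[m^{j+1}])$. Put $M=B[m^{j+1}]$ with $j$ large enough for all pairs, and regard $a_i$ as a class in $H^1(F_i,M)$. Now the $a_i$ themselves agree at matched places.
\smallskip

\emph{Step 2: a family of curves.} Let $V$ be the sum of three copies of the regular representation of the group scheme $M$. Then $M$ acts freely on an open set $U\subset\PP(V)$ whose complement has codimension at least $2$. Put $W=\PP(V)/M$, $W^\circ=U/M$ and $d=\dim W$, and let $\tau$ be the $M$-torsor $U\to W^\circ$. For a field $F\supset K$ and $a\in H^1(F,M)$, the points $y\in W^\circ(F)$ with $\tau(y)=a$ are the images of the $F$-points of a twist of $U$. By Hilbert 90, that twist is open in a projective space. So such points exist, and over a number field they approximate any finite collection of local points with classes $a_w$.

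Embed $W$ in a projective space, put $t=\sum_{i=0}^{s+2}[F_i:K]$, and fix $e>t$. Over any field containing $K$, a reduced finite subscheme $Z\subset W^\circ$ of length at most $t$ imposes independent conditions on forms of degree $e$, and is cut out by such forms. By Bertini's theorems, $d-1$ general forms of degree $e$ vanishing on $Z$ meet $W$ transversally in a smooth, geometrically connected curve contained in $W^\circ$. Let $H$ be the open set of all $(d-1)$-tuples of forms of degree $e$ which cut out such a curve. Let $\mathcal Y\to H$ be the resulting family, with fibers $Y_h$ of genus $g$.

Call a closed point $y$ of $W^\circ_{/K_u}$ \emph{neutral} if $X$ has a point over its residue field $K_u(y)$ and $\tau(y)$ vanishes in $H^1(K_u(y),B)$. Call a divisor neutral if its support consists of neutral points. By Krasner's lemma, a small perturbation of a reduced divisor changes neither its residue fields nor the torsors over them. This remains true when the curve is perturbed in $H(K_u)$. In particular, the neutral points of each $Y_h$ form an open set.
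\smallskip

\emph{Step 3: choice of the curve.} We claim that there are $h\in H(K)$ and distinct closed points $y_0,\dots,y_{s+2}$ of $Y=Y_h$, with $K(y_i)=F_i$ and $\tau(y_i)=a_i$, such that:
\begin{itemize}
\item[($*$)] for each matched pair over a place $u$, the difference of the two corresponding closed points of $Y_{/K_u}$ is linearly equivalent to a neutral divisor.
\end{itemize}

Fix $u\in T$. For each place $w\mid u$ of $F_0$, and each unmatched place $w\mid u$ of the other $F_i$, choose a closed point of $W^\circ_{/K_u}$ with residue field $F_{i,w}$ and class $a_{i,w}$. This is possible, with all the points distinct, because the points of a given class form a nonempty open set, and those defined over a proper subextension are nowhere dense. Choose $h_u\in H(K_u)$ such that $Y_{h_u}$ contains these points.

The points coming from $F_{s+1}$ are neutral, so $Y_{h_u}$ has a reduced effective neutral divisor of some degree $l>2g$. The maps
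\[\Sym^l_H\mathcal Y\to\Pic^l_{\mathcal Y/H},\qquad
\Pic^l_{\mathcal Y/H}\times_H\Pic^l_{\mathcal Y/H}\xrightarrow{\ -\ }\Pic^0_{\mathcal Y/H}\]
are smooth, hence open on $K_u$-points. So the differences of reduced effective neutral divisors of degree $l$ fill out an open set $\mathcal N_u\subset\Pic^0_{\mathcal Y/H}(K_u)$, which contains the origin of the fiber over $h_u$.

For a matched pair $(w,w')$ over $u$, let $z$ be the point chosen for $w$, with residue field $E$. For $w'$, choose $z'\in Y_{h_u}(E)$ close to $z$ and distinct from all points chosen so far. It has the same residue field and class as $z$, and the class of the divisor $z-z'$ lies in $\mathcal N_u$. We now have a reduced subscheme $Z_u\subset Y_{h_u}$ of length $t$, with one point for each place above $u$ of each $F_i$.

Choose $y_i\in W^\circ(F_i)$ of class $a_i$, close to the chosen points at all places above $T$. Then the $y_i$ are distinct closed points with residue fields $F_i$. Let $I$ be the $K$-vector space of forms of degree $e$ vanishing on them. Both $I$ and the space of forms vanishing on $Z_u$ have codimension $t$, so $I\otimes K_u$ is close to the latter space in the Grassmannian. By weak approximation in $I^{d-1}$, there is $h\in I^{d-1}$ close to $h_u$ for all $u\in T$. If the approximations are fine enough, then $h\in H(K)$ and the differences of matched points still lie in $\mathcal N_u$. This proves the claim.
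\smallskip

\emph{Step 4: choice of the field.} Let $S\supset T$ be a finite set of places containing the Archimedean places, the divisors of $m$, the places below the marks of $\Delta$, and the places where $X$ has no point. Enlarge $S$ so that $B$ has good reduction outside $S$, and $\tau$ extends to a torsor over a smooth proper model of $Y$ over the $S$-integers.

Let $n$ be a multiple of $\delta$. Every $[F_i:K]$ is a multiple of $\delta$, so there are integers $b,c$ for which
\[G=y_0-(y_1+\dots+y_s)+by_{s+1}+cy_{s+2}\]
has degree $n$. For $u\in S$, let $\Delta_u$ be the sum of those points of $y_0\otimes K_u$ which are neither neutral nor matched. These points carry exactly the marks of $\Delta$ over $u$, and $X$ has points over their residue fields. All other unmatched points of the $y_i\otimes K_u$ are neutral. So by ($*$), $G-\Delta_u$ is linearly equivalent to a neutral divisor. If $n$ is large, Lemma \ref{Move} gives, for every $u\in S$, a reduced divisor $\Delta_u+R_u\in|G|(K_u)$ with $R_u$ effective and neutral.

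For large $n$, $G$ is very ample. The universal divisor over the projective space $|G|$ then has geometric monodromy group $S_n$ \cite[Ch. III, \S1]{ACGH}. By Hilbert irreducibility with weak approximation \cite{Ekedahl}, some member of $|G|(K)$ is a closed point $y$ which is close to $\Delta_u+R_u$ for all $u\in S$, and whose residue field $L$ is an $S_n$-extension. We can take $L$ linearly disjoint from any given finite extension, so infinitely many fields occur.

Let $\alpha$ be the image of $\tau(y)$ in $H^1(L,B)$. The field $L$ is admissible, and the marks of $(L,\alpha)$ over $S$ add up to $\Delta$. Outside $S$ the class $\tau(y)$ is unramified, by properness of the model, so by (U) there are no further marks. \qed

\subsection{Torsors which are nontrivial at a single place}
We first build the classes that will be subtracted.

\begin{lemma}\label{Pair}
Let $q\nmid m$ be a prime of $K$ of good reduction for $B$, and let $b\in H^1(K_q,B)[m]$. Let $F$ be a finite extension of $K$ contained in $K_q$. Then there are a finite extension $F'/F$ and a class $\alpha'\in H^1(F',B)[m]$ with
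\[\dv(F',\alpha')=[K_q,b]+[K_q,-b].\]
\end{lemma}
\noindent
Proof: Lift $b$ to $H^1(K_q,B[m])$. The restriction of the lift to inertia is a homomorphism $\lambda:\mu_m\to B[m]$ defined over $K_q$. Write $\lambda_*(z)$ for the image of the Kummer class of $z$ in the cohomology of $B$. By (U),
\[\lambda_*(z)=\ord_q(z)\,b\qquad(z\in K_q^\times).\]
Choose a number field $k$ with $F\subset k\subset K_q$ over which $\lambda$ is defined. Let $\mathfrak q$ be the induced prime of $k$, and choose $c\in k$ with $\ord_{\mathfrak q}(c)=-1$. Let $S$ be the set of places of $k$, other than $\mathfrak q$, which are Archimedean, divide $m$, are bad for $B$, or at which $c$ is not a unit. By Hilbert irreducibility with weak approximation, there is $x\in k$, a unit at $\mathfrak q$ and very close to $0$ at $S$, for which
\[z^2-(2+cx^m)z+1\]
is irreducible over $k$. Let $z$ be a root, and put $F'=k(z)$ and $\alpha'=\lambda_*(z)$.

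Above $S$, the element $z$ is close to $1$, so it is a local $m$th power. At a place not above $S\cup\{\mathfrak q\}$, either $x$ is integral and $z$ is a unit, or $\ord(z)=\pm m\ord(x)$. In both cases the Kummer class is unramified, and $\alpha'$ vanishes there by (U). Finally, the Newton polygon shows that $\mathfrak q$ splits in $F'$, and that $z$ has valuations $1$ and $-1$ at the two primes above it. \qed
\medskip

Let $A$ be an abelian variety over a number field $F$, with dual $A^\vee$. At each place $w$ there is the Tate pairing
\[\langle\ ,\ \rangle:A(F_w)\times H^1(F_w,A^\vee)\to\Q/\Z,\]
which is perfect for finite $w$ \cite[I.3.4]{Milne}. Put $\mathfrak S=\varprojlim_j\Sel_j(A/F)$. This profinite group maps to $A(F_w)$ for finite $w$, and to its group of components for infinite $w$. We need two results, neither of which assumes finiteness of the Tate--Shafarevich group.
\begin{itemize}
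\item[(CT)] An element $(b_w)\in\bigoplus_wH^1(F_w,A^\vee)$ comes from $H^1(F,A^\vee)$ if and only if $\sum_w\langle s_w,b_w\rangle=0$ for all $s\in\mathfrak S$. This is the Cassels--Tate dual sequence, in the form proved in \cite{GT}.
\item[(S)] If $\Sigma$ is a set of finite places of density $1$, then $\mathfrak S\to\prod_{w\in\Sigma}A(F_w)$ is injective \cite[Prop. 3.7]{Stoll}. This goes back to Serre.
\end{itemize}

\begin{prop}\label{OnePlace}
Let $A_{/K}$ be an abelian variety and $F/K$ an admissible Galois extension. Let $w$ be a finite place of $F$ above $v$, and put $E=F_w$. For $1\leq j\leq r$, let $\beta_j\in H^1(E,A^\vee)$ and $1\neq\sigma_j\in\Gal(E/K_v)$. Put
\[B=(A^\vee)^r,\qquad\gamma=(\beta_j-\sigma_j\beta_j)_j\in H^1(E,B).\]
Then for every sufficiently large multiple $n$ of $\delta$, there are infinitely many admissible $S_n$-extensions $L/K$ having a class $\alpha\in H^1(L,B)$ with $\dv(L,\alpha)=[E,\gamma]$.
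\end{prop}
\noindent
Proof: Let $m\geq2$ kill all the $\beta_j$. We shall replace $m$ by a power of itself when necessary. Consider the primes $q\neq v$ of $K$ which split completely in $F$, do not divide $m$, and are good for $A$. The set $\Sigma$ of primes of $F$ above them has density $1$.

By (S) and Pontryagin duality, the character $s\mapsto-\langle s_w,\beta_j\rangle$ of $\mathfrak S$ is a finite sum of characters $s\mapsto\langle s_x,b_{j,x}\rangle$, with $x\in\Sigma$ and $b_{j,x}\in H^1(F_x,A^\vee)$. Taking $m$-primary parts, we may assume that $m$ kills every $b_{j,x}$.

The characters coming from $H^1(F_x,A^\vee)[m]$ factor through the finite group $\Sel_m(A/F)$. On that group they are exactly the characters vanishing on the kernel of the map to $H^1(F_x,A[m])$. This kernel depends only on the Frobenius class of $x$ in the finite Galois extension which trivializes $A[m]$ and all the Selmer classes. By Chebotarev's theorem, we may therefore replace each $x$ by any of infinitely many primes of $\Sigma$, with a new local class giving the same character. Thus we may assume that the primes $x$ which occur, for all $j$ together, lie over distinct primes of $K$.

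By (CT), there is a class $\tilde\beta_j\in H^1(F,A^\vee)$ whose localizations are $\beta_j$ at $w$, $b_{j,x}$ at the chosen primes $x$, and zero elsewhere. Again we may assume that $m$ kills it. View $\sigma_j$ as an element of the decomposition group of $w$ in $\Gal(F/K)$, and put
\[\alpha_0=(\tilde\beta_j-\sigma_j\tilde\beta_j)_j\in H^1(F,B)[m].\]
The automorphism $\sigma_j$ fixes $w$ and moves every prime of $\Sigma$. So the $j$th component of $\alpha_0$ has localization $\beta_j-\sigma_j\beta_j$ at $w$, $b_{j,x}$ at $x$, $-b_{j,x}$ at $\sigma_jx$, and zero elsewhere. Here both $F_x$ and $F_{\sigma_jx}$ are identified with the completion of $K$ below them. Hence
\[\dv(F,\alpha_0)=[E,\gamma]+\sum_{i=1}^s\bigl([K_{q_i},b_i]+[K_{q_i},-b_i]\bigr),\]
where the $q_i\nmid m$ are good primes split in $F$, and $b_i\in H^1(K_{q_i},B)[m]$. By Lemma \ref{Pair}, the $i$th summand is $\dv(F_i,\alpha_i)$ for a field $F_i\supset F$, which is necessarily admissible. Now apply Proposition \ref{Realize} with $F_0=F$. \qed

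\section{The genus, Jacobian and local points of Shimura curves}

\subsection{Parity of the genus}
\begin{lemma}\label{Parity}
The genus of $X^D_0(N)$ is odd unless $N=1$ and $D=2p$, with $p$ a prime congruent to $\pm3$ modulo $8$.
\end{lemma}
\noindent
Proof: If $DN$ has at least three distinct prime factors, the Atkin--Lehner involutions give a faithful action of $(\Z/2\Z)^3$. Stabilizers of geometric points are cyclic, so they have order at most $2$. The Riemann--Hurwitz formula then gives $4\mid 2g-2$.

Otherwise $N=1$ and $D=pp'$. The genus formula (see \cite[\S4]{Clark}) reads
\[12(g-1)=\varphi(D)-3e_2-4e_3,\]
where $e_2=\prod_{\ell\mid D}\bigl(1-(\frac{-4}{\ell})\bigr)$ and $e_3=\prod_{\ell\mid D}\bigl(1-(\frac{-3}{\ell})\bigr)$. Since $e_3$ is even, $g$ is odd if and only if $\varphi(D)\equiv3e_2\pmod 8$. For odd $D$, both sides are $4$ modulo $8$ if $p\equiv p'\equiv3\pmod4$, and both are $0$ otherwise. For $D=2p$, both sides are $0$ if $p\equiv1\pmod8$, and both are $6$ if $p\equiv7\pmod 8$. \qed

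\subsection{A quotient of rank zero}
\begin{prop}\label{RankZero}
If $p\geq13$ is a prime congruent to $\pm3$ modulo $8$, then $\Jac(X^{2p})$ has a nonzero quotient $A_{/\Q}$ with $A(\Q)$ finite.
\end{prop}
\noindent
Proof: Put $k=\Q(\sqrt{-2})$ if $p\equiv3\pmod 8$, and $k=\Q(\sqrt{-1})$ if $p\equiv5\pmod 8$. In $k$ the prime $2$ ramifies and $p$ splits. So $\OO_k$ embeds in some Eichler order $R$ of level $p$ in the definite quaternion algebra $\mathbb H$ of discriminant $2$. The class set $\mathcal C=\mathbb H^\times\backslash\widehat{\mathbb H}^\times/\widehat R^\times$ has Eichler mass $(p+1)/12>1$, so it has at least two elements.

The functions on $\mathcal C$ orthogonal to the constants therefore do not all vanish at the class of $1$. They are spanned by Hecke eigenfunctions, so one such eigenfunction $\phi$ has $\phi(1)\neq0$. By the Jacquet--Langlands correspondence, and because $S_2(\Gamma_0(2))=0$, it corresponds to a weight $2$ newform $f$ on $\Gamma_0(2p)$.

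Since $k$ has class number $1$, we have $\widehat k^\times=k^\times\widehat\OO_k^\times$. Thus $\phi$ is constant on $\widehat k^\times$, and its period over this torus is nonzero. By Waldspurger \cite[Th. 2]{Waldspurger}, a nonzero toric period implies $L(f,1)L(f\otimes\chi_k,1)\neq0$, where $\chi_k$ is the quadratic character of $k$. By Kolyvagin and Logachev \cite{KL}, $L(f,1)\neq0$ implies that the abelian variety $A_f$ attached to $f$ has finitely many rational points. Finally, $\Jac(X^{2p})$ is $\Q$-isogenous to the new part of $J_0(2p)$ \cite{Ribet}, so it has $A_f$ as a quotient. \qed

\subsection{Local points}
Let $\Q_{p^2}$ be the unramified quadratic extension of $\Q_p$, with ring of integers $\Z_{p^2}$.

\begin{lemma}\label{Local}
Let $N$ be squarefree. If $p\nmid N$, then $X^D_0(N)$ has a point over $\Q_{p^2}$. If $p\mid N$, it has a point over $\Q_{p^2}(p^{1/e})$ for every $e\geq2$.
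\end{lemma}
\noindent
Proof: The first statement is proved in \cite[\S3]{Clark}. It is also recalled there that for $p\mid N$ the integral model has a supersingular $\F_{p^2}$-point with completed local ring $\Z_{p^2}[[x,y]]/(xy-p^a)$, for some $a\geq1$. Take $x=p^{1/e}$ and $y=p^a/x$, both of which have positive valuation. \qed

\section{Proofs of the main theorems}
\noindent
Proof of Theorem \ref{MT1}: The curve $C=X^D_0(N)$ has no real points \cite{Shimura}. The three excluded pairs correspond to $p=3,5,11$ in Lemma \ref{Parity}. So by that lemma and Proposition \ref{RankZero}, $C$ satisfies hypothesis a) or b) of Theorem \ref{Criterion}. Since $X$ maps to $C$, the result follows from that theorem and Corollary \ref{All}. \qed
\medskip

\noindent
Proof of Theorem \ref{MT2}: By Theorem \ref{MT1}, the statements about $\VV$ are statements about $\LL$. The real place allows exactly the even degrees, so Lemma \ref{Local} gives a) and the first part of b). For $N\geq3$, the covering $X^D_1(N)\to X^D_0(N)$ is Galois of degree $\varphi(N)/2$. Over each completion $X^D_0(N)$ has a point of degree dividing $4$, so $X^D_1(N)$ has one of degree dividing $2\varphi(N)$. This gives c).

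In the proof of Corollary \ref{All}, a violation is guaranteed by prescribing finitely many completions of $L$. Any such prescription is met by a positive proportion of quartic fields \cite[Th. 2]{BSW}, which gives the rest of b). \qed
\medskip

\noindent
Proof of Theorem \ref{MT4}: Let $A$ be the ambient abelian variety. Choose a finite Galois extension $F/K$ with $X(F)\neq\emptyset$, and let $E$ be its completion at a place above $v$. Let $P\in X(E)$. Since $X(K_v)=\emptyset$, some $\sigma\in\Gal(E/K_v)$ moves $P$. The Tate pairing is perfect and Galois invariant, so there is $\beta\in H^1(E,A^\vee)$ with
\[\langle P,\beta-\sigma\beta\rangle=\langle P-\sigma^{-1}P,\beta\rangle\neq0.\]
This condition is open in $P$, and $X(E)$ is compact. Hence there are finitely many classes $\gamma_j=\beta_j-\sigma_j\beta_j$ such that no point of $X(E)$ is orthogonal to all of them.

Let $L$ and $\alpha=(\alpha^{(j)})_j$ be given by Proposition \ref{OnePlace}. Then $X(\A_L)\neq\emptyset$. Moreover $\alpha$ is locally trivial except at one place $w$, where $L_w=E$ and $\alpha^{(j)}_w=\gamma_j$. For any $(P_x)\in X(\A_L)$, we get
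\[\sum_x\langle P_x,\alpha^{(j)}_x\rangle=\langle P_w,\gamma_j\rangle,\]
which is nonzero for some $j$. Up to sign, the left side is the Brauer--Manin pairing with the element of $\Br(A_{/L})$ attached to $\alpha^{(j)}\in H^1(L,A^\vee)$. So $X(\A_L)^{\Br}=\emptyset$, and in particular $X(L)=\emptyset$. \qed
\medskip

\noindent
Proof of Theorem \ref{MT3}: If $K'$ is a nonzero finite \'etale $K$-algebra and $P_0\in C(K')$, then $P\mapsto[P-P_0]$ defines a closed immersion over $K$
\[\iota:C\hookrightarrow A=\Res_{K'/K}J_{/K'}.\]
We distinguish three cases.
\smallskip

\emph{Case 1: $C(K_v)=\emptyset$ for a finite place $v$.} Apply Theorem \ref{MT4} to $\iota(C)$.
\smallskip

\emph{Case 2: $C$ has points at all finite places, but none at a real place $v$.} Here $\delta(C)=2$, and we show that every even $n$ works. Choose $L_0/K$ of degree $n/2$ with a real place above $v$, so that $C(L_0)=\emptyset$. It suffices to find infinitely many totally imaginary quadratic extensions $L/L_0$ with $C(L)=\emptyset$. If $g\neq2$, apply Corollary \ref{All} to $C_{/L_0}$ in degree $2$, using hypothesis a) or c). If $g=2$, use \cite[Cor. 1.2]{BT}. It states that a curve of genus at least $2$ satisfies $C(L)=C(L_0)$ for $100\%$ of the quadratic extensions $L/L_0$ with finitely many prescribed completions.
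\smallskip

\emph{Case 3: $C(\A_K)\neq\emptyset$.} Now $C$ has real algebraic points at each real place, so we can choose $K'$ to have a real place above every real place of $K$. The kernel $A_0$ of the trace $A\to J$ is an abelian variety, and the trace splits over each real completion. The map $H^2(K,A_0)\to\bigoplus_{v\text{ real}}H^2(K_v,A_0)$ is injective \cite[I.6.26(c)]{Milne}. So the connecting map $H^1(K,J)\to H^2(K,A_0)$ is zero, and corestriction $H^1(K',J)\to H^1(K,J)$ is surjective.

The group $H^1(K,J)$ surjects onto $H^1(K,\Pic C_{/\overline K})$, which is $\Br(C)$ modulo constants. Hence every class in $\Br(C)$ is, up to a constant, the corestriction of a class in $\Br(C_{/K'})$ attached to some $\beta\in H^1(K',J)=H^1(K,A^\vee)$. By the projection formula and Lichtenbaum's comparison of the Brauer and Tate pairings \cite{Lichtenbaum}, its Brauer--Manin pairing with $(P_u)\in C(\A_K)$ is $\pm\sum_u\langle\iota P_u,\beta_u\rangle$. Since $C(\A_K)$ is compact and $C(\A_K)^{\Br}$ is empty, there is a class $\alpha_0\in H^1(K,(A^\vee)^r)$, for some $r$, such that no adelic point of $C$ is orthogonal to all its components.

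Apply Proposition \ref{Realize} with $X=C$, $s=0$ and $F_0=K$. We get $(L,\alpha)$ with $\dv(L,\alpha)=\dv(K,\alpha_0)$. Thus above each $u$ with $\alpha_{0,u}\neq0$ there is one place $x$ with $L_x=K_u$ and $\alpha_x=\alpha_{0,u}$, and $\alpha$ vanishes at all other places. Suppose a point of $C(\A_L)$ were orthogonal to the components of $\alpha$. Its coordinates at these places $x$, completed by arbitrary local points elsewhere, would give a point of $C(\A_K)$ orthogonal to the components of $\alpha_0$. So $C(\A_L)^{\Br}=\emptyset$. \qed

\section{Final remarks}
\noindent
The method of \cite{Clark} does not identify the violating fields. When $X^D_0(N)$ has odd genus $g$, ours identifies some of them without any knowledge of the Mordell--Weil group. The scheme $Z$ in the proof of Theorem \ref{Criterion} is then a union of schemes of degree $n^{2g}$, unramified outside $nDN$. So $\mathcal Q$ may be taken to be the set of primes whose Frobenius class is that of complex conjugation in the compositum of the finitely many fields of degree at most $n^{2g}$ unramified outside $nDN$.

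Clark also asks for the density of the squarefree $m$ such that the genus one curve $X^{14}$ has a point over $\Q(\sqrt m)$. By Theorem \ref{MT1} with $n=2$, such an $m$ has no prime factor in a fixed set of positive density. The density is therefore $0$. Thus, among the quadratic fields over which $X^{14}$ has points everywhere locally, $100\%$ give violations. The same argument applies to every curve in Theorem \ref{MT1}; in genus at least $2$ this conclusion also follows from \cite{BT}.

The threshold in Theorem \ref{MT3} depends on the auxiliary curve $Y$ of Proposition \ref{Realize}, whose genus is typically very large. The small degrees left open in Conjecture \ref{Sharp} appear to need another idea.

\end{document}
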